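\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{The Communication Complexity of Correlated Equilibria in Many-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $n$ players has $m$ strategies and knows only his own payoff function. How many bits must they exchange to find a \emph{correlated equilibrium}? A cutting-plane method reaches any inverse-polynomial accuracy with about $n^2m^3$ bits, while the known lower bounds are linear. We show that \emph{this method is essentially optimal}. For every $\gamma>0$, and every $m$ that is at most polynomial in $n$, randomized protocols need $n^2m^{3-\gamma}$ bits, up to logarithmic factors. For coarse correlated equilibria the complexity is $n^2m^2$ up to logarithmic factors, for all $n\ge4$ and $m\geq 2$. In particular, correlated equilibria of bi-strategy games have complexity $\tilde\Theta(n^2)$.
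\end{abstract}

\section{Introduction}

Whether a correlated equilibrium (Aumann 1974) is easy to find depends on how the game may be inspected. Hart and Nisan (2018) showed that when payoffs are queried at pure profiles, an exact equilibrium takes exponentially many queries, and so does an approximate one if the algorithm is deterministic. They contrasted this with two stronger models, in which polynomial algorithms exist. In the first, one may ask for expected payoffs at mixed profiles (Papadimitriou and Roughgarden 2008; Jiang and Leyton-Brown 2015). In the second, each player may report any function of his own payoffs, and one counts the bits. This is the \emph{communication} model, which Hart and Mansour (2010) studied as a measure of the time that uncoupled dynamics need to reach equilibrium.

At high accuracy, these algorithms run a general-purpose cutting-plane method on the dual linear program. The dual has $nm^2$ variables, so the method makes about $nm^2$ cuts, and each cut is specified by $nm$ numbers. The total is about $n^2m^3$ bits. One would expect to do much better. The dual splits into $n$ separate programs, one for each player, and a Nash equilibrium, which is a solution, is described by only $nm$ numbers. Hart and Nisan asked when the special structure of this linear program helps.

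For Nash equilibria, communication is well understood. It is exponential in $n$ (Hart and Mansour 2010; Babichenko and Rubinstein 2017), and $m^{2-o(1)}$ for two players (G\"o\"os and Rubinstein 2018). For correlated equilibria, the published lower bounds that we know are linear: $\Omega(n)$ for bi-strategy games (Ko and Schvartzman 2017), and $\Omega(m)$ for two players (Ganor and Karthik 2017). The hardness results of Anagnostides et al.\ (2026) concern concave and polytope games, whose strategy sets are not listed explicitly.

We show that at inverse-polynomial accuracy the special structure saves essentially nothing. Our results are as follows; the second is the main one.

\bigskip
\noindent\textbf{Theorem A.} \emph{There is a constant $c$ such that, for $n\ge4$ and $m\ge2$, every randomized protocol that finds an $(nm)^{-c}$-approximate \textbf{coarse} correlated equilibrium of every $n$-player $m$-strategy game uses $\Omega(n^2m^2/\log^4(nm))$ bits.}

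\bigskip
\noindent\textbf{Theorem B.} \emph{For every $\gamma>0$ there is a constant $c$ such that, for large $n$ and $2\le m\le n^{1/\gamma}$, every randomized protocol that finds an $n^{-c}$-approximate correlated equilibrium of every $n$-player $m$-strategy game uses $\Omega(n^2m^{3-\gamma}/\log^4n)$ bits.}

\bigskip
Both theorems hold for payoffs with $O(\log(nm))$ bits, and of course they hold for exact equilibria. The table compares them with the deterministic upper bounds of Section \ref{s:upper}, omitting logarithmic factors.
\[
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|}
\hline
 & \textbf{Lower bound} & \textbf{Upper bound}\\ \hline\hline
Correlated, $m=2$ & $n^2$ (Theorem A) & $n^2$\\ \hline
Coarse correlated, $n\ge4$ & $n^2m^2$ (Theorem A) & $n^2m^2$\\ \hline
Correlated, $m\le n^{1/\gamma}$ & $n^2m^{3-\gamma}$ (Theorem B) & $n^2m^3$\\ \hline
\end{tabular}
\]

\medskip
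\noindent\textbf{Remark: The proofs and their sources.} A coarse correlated equilibrium can be made to solve a linear system with about $nm$ unknowns, as in the zero-sum polymatrix games of Cai et al.\ (2016). We show that such a system can encode the sign of a determinant, and that this sign needs quadratic communication. Quadratic bounds for problems in linear algebra were known for exact computation (Chu and Schnitger 1991; Vempala, Wang, and Woodruff 2020) and for one-way protocols (Dagan, Kur, and Shamir 2019). We need inverse-polynomial accuracy and unrestricted interaction, and we give a direct proof.

A correlated equilibrium imposes separate constraints for each recommendation, and we use them to force the solution of almost $m$ different systems. The difficulty is that a Nash equilibrium has room for only a few systems at a time. So the systems are arranged in a tree. Solving the children of a vertex reveals a short key, which one further system can verify, and then the players who worked on the children are released. This reuse resembles the pebbling of Bennett (1989). The lower bound for the tree combines the information-theoretic direct-sum method (Barak et al.\ 2013) with the idea of planting a second solution that cannot be told from the first (Raz and Wigderson 1992; G\"o\"os and Pitassi 2018).

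\section{Extensions, Variations, and Open Problems}

\noindent\textbf{(a) Mixed queries and dynamics}

Consider any algorithm whose queries each concern one player's payoff function and return $O(\log n)$ bits, such as expected payoffs to inverse-polynomial precision. It is a protocol, so Theorem B bounds its number of queries, with one more factor of $\log n$ lost. Similarly, a period of play reveals $n\log m$ bits. Uncoupled dynamics that observe only the strategies played therefore need $nm^{3-\gamma}/\mathrm{polylog}\,n$ periods before the empirical distribution reaches the stated accuracy.

\medskip
\noindent\textbf{(b) Accuracy}

A small $\varepsilon$ is necessary. Regret-based procedures use $\tilde O(nm/\varepsilon^2)$ bits (Blum and Mansour 2007), and for fixed $\varepsilon$ the dependence on $m$ is polylogarithmic (Peng and Rubinstein 2024; Dagan et al.\ 2024). Our constant $c$ grows rapidly as $\gamma\to0$. For exact equilibria our lower bounds hold, but we do not claim that they are tight.

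\medskip
\textbf{Open Problem 1.} What is the trade-off between $\varepsilon$ and communication?

\medskip
\noindent\textbf{(c) Few players}

Theorem B needs at least $m^\gamma$ players. For fixed $n\ge4$ our bounds leave a gap between $m^2$ and $m^3$.

\medskip
\textbf{Open Problem 2.} Is the complexity $m^{3-o(1)}$ already for three players?

\section{Model and Preliminaries}

\subsection{The Communication Problem}

\begin{itemize}
\item \textbf{Input:} Player $i$ holds $u_i:[m]^n\to[0,1]$.
\item \textbf{Equilibria:} A distribution of the profile $a$ is an \emph{$\varepsilon$-correlated equilibrium} ($\varepsilon$-CE) if $\E[\one_{a_i=s}(u_i(s',a_{-i})-u_i(a))]\le\varepsilon$ for all $i,s,s'$. It is an \emph{$\varepsilon$-coarse correlated equilibrium} ($\varepsilon$-CCE) if $\E[u_i(s',a_{-i})-u_i(a)]\le\varepsilon$ for all $i,s'$.
\item \textbf{Protocol:} The players write bits on a common blackboard and may use public coins. With probability at least $2/3$, player 1 must output an equilibrium.
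\item \textbf{Cost:} The worst-case number of bits written. The output is free.
\end{itemize}

An $\varepsilon$-CE is an $m\varepsilon$-CCE, and for $m=2$ the two notions coincide. Adding dummy players, or copies of strategies, changes $\varepsilon$ by at most a factor of $m$. Rounding payoffs to multiples of $\varepsilon$ changes it by a constant factor.

For the lower bounds we divide the players between two parties, Alice and Bob. Each payoff function depends only on its party's input, so a protocol for the players is also a two-party protocol.

\subsection{The Upper Bound}\label{s:upper}

The following is the algorithm of Papadimitriou and Roughgarden (2008), based on the existence proof of Hart and Schmeidler (1989), with centers of gravity in place of ellipsoids.

\begin{lemma}
Deterministic protocols find an $\varepsilon$-CE with $O(n^2m^3\log^2(nm/\varepsilon))$ bits, and an $\varepsilon$-CCE with $O(n^2m^2\log^2(nm/\varepsilon))$ bits.
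\end{lemma}

\begin{proof}
Let $N=nm^2$. The players maintain a convex subset of $[0,1]^N$, initially the whole cube. Let $\lambda$ be its center of gravity, and let $x_i$ be a stationary distribution for the transition rates $\lambda_{iss'}$. Player $i$ announces numbers $\hat u_i(s)\in[0,1]$ within $\varepsilon/4$ of $u_i(s,x_{-i})$. The vector $g_{iss'}=x_i(s)(\hat u_i(s')-\hat u_i(s))$ satisfies $\ip\lambda g=0$ by stationarity. If $g=0$ we are done. Otherwise keep only the points $\lambda'$ with $\ip{\lambda'}g\ge0$. This multiplies the volume by at most $1-1/e$ (Gr\"unbaum 1960).

Suppose that no convex combination of the vectors $g$ found so far has all its coordinates at most $\varepsilon/2$. By the minimax theorem, some probability vector $\lambda^*$ has $\ip{\lambda^*}g>\varepsilon/2$ for all of them, so the remaining volume is at least $(\varepsilon/2N)^N$. Hence such a combination exists after $O(N\log(N/\varepsilon))$ rounds. The corresponding mixture of product distributions is an $\varepsilon$-CE.

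For CCE take $N=nm$, $x_i(s)\propto\lambda_{is}$, and $g_{is}=\hat u_i(s)-\ip{x_i}{\hat u_i}$.
\end{proof}

\section{Coarse Correlated Equilibria}

This section proves Theorem A. Its lemmas are stated in the generality that Theorem B requires.

\subsection{The Determinant Sign Problem}

\noindent\textbf{The ``Determinant Sign'' problem:}
\begin{itemize}
\item \textbf{Input:} Alice holds a real $k\times2k$ matrix $A$, and Bob holds a real $k\times 2k$ matrix $B$. Let $T$ be the square matrix formed by the rows of both.
\item \textbf{Output:} The sign of $\det T$.
\end{itemize}

Let $\Gamma$ be the standard Gaussian measure. Under $\Gamma$, $|\det T|$ is a product of independent variables $\chi_1,\dots,\chi_{2k}$. Since $\E\chi_j\,\E\chi_{j+1}=j$,
\begin{equation}\label{e:mom}
\E|\det T|=1\cdot3\cdots(2k-1)\ge\frac{2^kk!}{2k+1},\qquad
\frac{\E(\det T)^2}{(\E|\det T|)^2}=\frac{4^k}{\binom{2k}k}\le2k+1 .
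\end{equation}
The hard distributions $\mu_+$ and $\mu_-$ have densities $(|\det T|\pm\det T)/\E|\det T|$ with respect to $\Gamma$. By (\ref{e:mom}), each density has second moment at most $4k+2$.

Put $q=2\lfloor k/20\rfloor$ and $q'=q/(q-1)$. Norms of functions refer to $\Gamma$.

\begin{lemma}\label{l:det}
For large $k$ and all functions $f,g$,
\[
\big|\E_\Gamma[\det T\cdot f(A)g(B)]\big|\le2^{-k/2}\,\E_\Gamma|\det T|\cdot\|f\|_{q'}\|g\|_{q'}.
\]
\end{lemma}

\begin{proof}
Let $w$ be an alternating $j$-form on $\mathbb R^{2k}$, and let $\iota_aw$ be its contraction with a vector $a$. The quadratic form $a\mapsto|\iota_aw|^2$ has trace $j|w|^2$. Its eigenvalues lie in $[0,|w|^2]$, because $|\iota_aw|^2+|a\wedge w|^2=|a|^2|w|^2$. So its vector of eigenvalues is $|w|^2$ times a convex combination of $0/1$ vectors with $j$ ones. By convexity, for Gaussian $a$,
\[
\E|\iota_aw|^q\le|w|^q\,\E\chi_j^q\le|w|^q(j+q)^{q/2}.
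\]
Let $\omega(A)$ be the wedge product of the rows of $A$. Contracting with one row at a time gives, for every unit $k$-form $w$,
\[
\|\ip w{\omega(A)}\|_q^2\le\prod_{j=1}^k(j+q)=k!\binom{k+q}q .
\]
By H\"older's inequality, $|\E[f(A)\omega(A)]|^2\le k!\binom{k+q}q\|f\|_{q'}^2$, and the same holds for $g$. Now $\det T=\pm\ip{\omega(A)}{*\omega(B)}$, where the Hodge star $*$ is an isometry. So the left side of the lemma is at most $k!\binom{k+q}q\|f\|_{q'}\|g\|_{q'}$. Finally $\binom{k+q}q\le(11e)^{k/10}\le2^{0.491k}$, and (\ref{e:mom}) completes the proof.
\end{proof}

\subsection{Tables of Signs}

A \emph{table} is a vector $\sigma\in\{+,-\}^G$. The parties receive it as $G$ independent pairs $(A_e,B_e)\sim\mu_{\sigma_e}$. Write $\Pi(\sigma)$ for the distribution of the transcript of a protocol, including its coins, and $\sigma^F$ for $\sigma$ with the entries in $F$ flipped.

\begin{lemma}\label{l:table}
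There is $c_0>0$ such that the following holds for every $s$ and all sufficiently large $k$. Let $F_1,\dots,F_M$ be disjoint sets of at most $s$ entries each. For every table $\sigma$ and every protocol of cost $c\le c_0Mk^2$, the total variation distance between $\Pi(\sigma)$ and $\Pi(\sigma^{F_\ell})$, averaged over $\ell$, is at most $1/100$.
\end{lemma}

\begin{proof}
By convexity we may fix the coins and all inputs outside the sets $F_\ell$. Let $(A^\ell,B^\ell)$ be the inputs in $F_\ell$, and put $W_\ell=(A^{<\ell},B^{>\ell})$. Under $\sigma$, the chain rule and the independence of the blocks give
\begin{equation}\label{e:info}
\sum_\ell\big[I(\Pi;A^\ell\mid W_\ell,B^\ell)+I(\Pi;B^\ell\mid W_\ell,A^\ell)\big]\le I(\Pi;A\mid B)+I(\Pi;B\mid A)\le2c .
\end{equation}

Fix $\ell$ and $W_\ell$, and write $(a,b)=(A^\ell,B^\ell)$. The remaining inputs $A^{>\ell}$ and $B^{<\ell}$ are independent of each other and of $(a,b)$. So the probability of transcript $\tau$ given $(a,b)$ has the form $f_\tau(a)g_\tau(b)$, with the same functions under $\sigma$ and under $\sigma^{F_\ell}$. Let $\mu$ and $\mu'$ be the two laws of $(a,b)$. Let $\bar f_\tau$ and $\bar g_\tau$ be the Gaussian means of $f_\tau$ and $g_\tau$.

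The ratio $f_\tau(a)/\bar f_\tau$ equals $\Pr(\tau\mid a,b)/\Pr_\Gamma(\tau\mid b)$. By data processing,
\[
\E_\mu\log_2\frac{f_\tau(a)}{\bar f_\tau}\le I_\mu(\Pi;a\mid b)+\KL(\mu\|\Gamma)\le I_\mu(\Pi;a\mid b)+s\log_2(4k+2).
\]
The negative part of a log-likelihood ratio has expectation at most 1. The same statements hold for $g$. Call the outcome \emph{large} if $f_\tau(a)/\bar f_\tau$ or $g_\tau(b)/\bar g_\tau$ exceeds $2^{kq/8}$. By Markov's inequality and (\ref{e:info}), the $\mu$-probability of a large outcome, averaged over $\ell$ and $W_\ell$, is $O((c/M+s\log k)/k^2)$.

Let $\tilde f_\tau$ be $f_\tau$ with the values above $2^{kq/8}\bar f_\tau$ replaced by $0$, and define $\tilde g_\tau$ likewise. The total variation distance is at most
\[
\Pr\nolimits_\mu[\text{large}]+\sum_\tau\big|\E_\mu[\tilde f_\tau\tilde g_\tau]-\E_{\mu'}[\tilde f_\tau\tilde g_\tau]\big| .
\]
To bound the sum, pass from $\mu$ to $\mu'$ one entry at a time. At each step fix the inputs of the other entries of $F_\ell$. Let $f'_\tau$ and $g'_\tau$ be the means of $f_\tau$ and $g_\tau$ over Gaussian inputs in the one remaining entry. As a function of that entry,
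\[
\|\tilde f_\tau\|_{q'}\le(2^{kq/8}\bar f_\tau)^{1/q}(f_\tau')^{1/q'}\le2^{k/8}(\bar f_\tau+f'_\tau),
\]
and similarly for $\tilde g_\tau$. The two densities differ by $\pm2\det T/\E|\det T|$. By Lemma \ref{l:det}, the step contributes at most
\[
2\cdot2^{-k/4}\sum_\tau(\bar f_\tau+f'_\tau)(\bar g_\tau+g'_\tau)=8\cdot2^{-k/4}.
\]
The equality holds because each of the four products is the probability of $\tau$ under some product distribution of $(a,b)$. The average distance is therefore $O((c/M+s\log k)/k^2)+8s2^{-k/4}$.
\end{proof}

\subsection{From Signs to Linear Systems}

A \emph{split system} is a square linear system $Ku=b$ in which every unknown and every equation is owned by Alice or by Bob. If an equation and an unknown have the same owner, their coefficient is known to that owner. All other coefficients, the vector $b$, and the ownership pattern are public.

\begin{lemma}\label{l:sys}
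For all $k\ge2$ and $G\ge1$ there is a map from pairs $(A,B)$ to split systems with $O(k\log^2(kG))$ unknowns, with the following property. Under each of $\mu_+$ and $\mu_-$, except with probability $1/(100G)$:
\begin{itemize}
\item[(i)] $\|K\|$, $\|K^{-1}\|$, and $\|b\|$ are at most $(kG)^{O(1)}$;
\item[(ii)] the first coordinate of the solution is at least $3$ under $\mu_-$, and at most $1$ under $\mu_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta=(kG)^{-C}$ for a large constant $C$, and let $Q=T(T^\top T)^{-1/2}$. This orthogonal matrix has the same determinant sign as $T$. Its order is even, so $\det T<0$ forces an eigenvalue $-1$. Under $\Gamma$ the matrix $Q$ is Haar distributed, and the following hold except with probability $O(k^2\delta)$:
\begin{itemize}
\item All singular values of $T$ lie in $[\delta,1/\delta]$. (For the lower bound, the distance of each row from the span of the others is the absolute value of a standard Gaussian.)
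\item If $\det T>0$, no eigenvalue of $Q$ is within $\delta$ of $-1$. (The eigenvalue angles of a Haar matrix in $SO(2k)$ have expected density $O(k)$; see Meckes 2019, Chapter 3.)
\item If $\det T<0$, a unit eigenvector $v$ for $-1$ has $|v_1|\ge\delta$. (Its direction is uniform.)
\end{itemize}
By the Cauchy--Schwarz inequality, the exceptional probability under $\mu_\pm$ is $O(\sqrt{k^3\delta})\le1/(100G)$.

Consider the solution $y$ of $(Q+(1+\delta^4)I)y=4\delta^2e_1$. Expand $y_1$ in the eigenvectors of $Q$. Every term has nonnegative real part. So $y_1\ge4\delta^{-2}v_1^2\ge4$ if $\det T<0$, while $|y_1|\le4\delta$ if $\det T>0$.

We replace $Q$ by a quadrature of its standard integral representation (see Higham 2008, Chapter 8). Put $\lambda=\ln(1/\delta)$, $\theta_j=e^{j/\lambda}$, and
\[
\tilde Q=\frac2{\pi\lambda}\sum_{|j|\le10\lambda^2}\theta_jT(T^\top T+\theta_j^2I)^{-1}.
\]
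This matrix has the singular vectors of $T$, and a singular value $e^x$ becomes $\frac1{\pi\lambda}\sum_j\operatorname{sech}(x-j/\lambda)$. By Poisson summation, the sum over all integers $j$ is $1+O(e^{-\pi^2\lambda})$. For $|x|\le\lambda$ the omitted terms total $O(\delta^9)$. So $\|\tilde Q-Q\|\le\delta^8$, and using $\tilde Q$ changes $y_1$ by at most $8\delta^2$. The equation with $\tilde Q$ is equivalent to
\[
w_j=Tz_j,\qquad T^\top w_j+\theta_j^2z_j=\theta_jy,\qquad\frac2{\pi\lambda}\sum_jw_j+(1+\delta^4)y=4\delta^2e_1 .
\]
Eliminating $w_j$ and $z_j$ shows that this system has an inverse of norm $\delta^{-O(1)}$.

It has the form $(K_A+K_B)u=b$, where Alice knows $K_A$ and Bob knows $K_B$. Rewrite it as
\[
K_Au+r=b,\qquad u-u'=0,\qquad K_Bu'-r=0 .
\]
Bob owns $u'$ and the last group of equations, and Alice owns the rest. The norms remain $\delta^{-O(1)}$.
\end{proof}

\subsection{From Linear Systems to Games}

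\begin{proof}[Proof of Theorem A]
Take the split system of Lemma \ref{l:sys}, with $G=1$ and $k=\Theta(nm/\log^2(nm))$. Divide the unknowns among \emph{primal} players and the equations among \emph{dual} players. Each player receives at most $m/2$ coordinates, all owned by his party. For a suitable constant in $k$, $n\geq 4$ players suffice. A player's strategies are the signed unit vectors of his coordinates.

Let $X$ be the sum of the primal strategies and $Y$ the sum of the dual ones. A primal player who plays $e$ gets $-\ip Y{Ke}$. A dual player who plays $e$ gets $\ip e{KX-\beta b}$. Here $\beta=(nm)^{-O(1)}$ is chosen so that the solution $u$ has $\|\beta u\|_1\le1$ whenever (i) holds. Each payoff function is known to its party, and the payoffs add up to $-\beta\ip Yb$.

Consider a $\xi$-CCE. Let each primal player deviate to a mixed strategy whose mean is his part of $\beta u$. The deviation payoffs total $-\beta\ip{\E Y}b$, which is the sum of all equilibrium payoffs. Let each dual player deviate to his best pure strategy. These payoffs total at least $\|K\E X-\beta b\|_\infty$. Adding the equilibrium conditions gives $\|K\E X-\beta b\|_\infty\le n\xi$. For $\xi=(nm)^{-O(1)}$, the number $\E X_1/\beta$ is within $1/2$ of $u_1$, and so it reveals the sign of $\det T$.

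Rescale the payoffs to $[0,1]$, clipping them when (i) fails, and round them. A protocol for the game now finds the sign with probability at least $0.65$ under each of $\mu_\pm$. Append this bit to the transcript. Lemma \ref{l:table} with $M=s=1$ shows that the cost is $\Omega(k^2)$.
\end{proof}

\section{Correlated Equilibria}

This section proves Theorem B. Fix an integer $d$ with $3/(d+1)\le\gamma$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $d$.

\subsection{The Tree of Keys Problem}

Take the complete $R$-ary tree of height $d$, where $R$ is a power of 2. It has $M=R^d$ leaves. Below a vertex $v$ of height $h$, each leaf has a relative address of $h\log_2R$ bits. Strings of this length are the \emph{keys} of $v$.

Let $z$ assign a bit to each leaf, and consider the leaves below $v$ whose bit is 1. The \emph{true key} $\kappa_v$ is the exclusive-or of their relative addresses, and $p_v$ is the parity of their number. The pair $(\kappa_v,p_v)$ is the \emph{true label} of $v$; other keys and labels are \emph{false}. The labels of the children $v_0,\dots,v_{R-1}$ \emph{combine} to give the key
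\[
\kappa_v=\Big(\bigoplus_rp_{v_r}\cdot r,\ \bigoplus_r\kappa_{v_r}\Big).
\]
The table $\sigma(z)$ has an entry for each triple $(v,\kappa,p)$, so $G=2(d+1)M$. The entry is $-$ if $(\kappa,p)$ is the true label of $v$, and $+$ otherwise.

\medskip
\noindent\textbf{The ``Tree of Keys'' problem:}
\begin{itemize}
\item \textbf{Input:} The table $\sigma(z)$ for an unknown $z$, given as pairs of matrices.
\item \textbf{Output:} The parity of $z$, correctly with probability at least $0.65$.
\end{itemize}

\begin{lemma}\label{l:tree}
For large $k$, the Tree of Keys problem requires $\Omega(Mk^2)$ bits.
\end{lemma}

\begin{proof}
Let $z^\ell$ be $z$ with leaf $\ell$ flipped. Let $F_\ell(z)$ be the set of the $d+1$ entries that are $-$ in $\sigma(z^\ell)$ but not in $\sigma(z)$. Flipping $\ell$ changes the label of each of its ancestors by the pair (address of $\ell$, $1$). So for fixed $z$ the sets $F_\ell(z)$ are disjoint. Moreover $\sigma(z)^{F_\ell(z)}=\sigma(z^\ell)^{F_\ell(z^\ell)}$.

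Suppose that the cost is at most $c_0Mk^2$. By Lemma \ref{l:table} and the triangle inequality, for uniform $z$ and $\ell$ the expected distance between $\Pi(\sigma(z))$ and $\Pi(\sigma(z^\ell))$ is at most $2/100$. But $z$ and $z^\ell$ have different parities, so this distance is always at least $0.3$.
\end{proof}

For each pair $x=(v,\kappa)$, let $K^xu=b^x$ be the direct sum of the systems that Lemma \ref{l:sys} assigns to the entries $(v,\kappa,0)$ and $(v,\kappa,1)$. Let $u^x$ be its solution, and let $u^x_p$ be the first coordinate of part $p$. With probability $0.99$ the lemma's conclusions hold for all entries, and from now on we assume that they do. Thus
\begin{equation}\label{e:value}
u^{(v,\kappa)}_p\ge3\ \text{ if $(\kappa,p)$ is the true label of $v$,}\qquad u^{(v,\kappa)}_p\le1\ \text{ otherwise.}
\end{equation}

\subsection{The Game}

A \emph{slot} is the set of all vertices with a given height and a given position among their siblings. The root forms its own slot. Each slot has one player called its \emph{claimant}, and ten \emph{teams} of players. The claimant proposes a label and raises its \emph{status} from 0 to 10. Each step is justified by a team that solves the relevant system, and each team is more accurate than the one before. If the mediator mixes different parts of the tree, the affected players reveal a key, and this lets the earlier part advance.

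\medskip
\noindent\textbf{Parameters.} Let $L=(nm)^{O(1)}$ bound $n$, $m$, the dimensions of the systems, and the norms in Lemma \ref{l:sys}(i). We write $f\lesssim g$ for $f\le L^Cg$, where $C$ is an absolute constant, and $O^*(g)$ for a quantity whose absolute value is $\lesssim g$. Let $t$ be a sufficiently large constant power of $L$, depending on $d$. Put
\[
\beta=t^{-2},\qquad Z_j=t^{20(3/2)^j},\qquad\zeta_j=t^3/Z_j,\qquad V_h=Z_{10h},\qquad\Lambda_h=tV_{h+1}.
\]
Note that $V_h\ge t^{20}$ and $V_{h+1}\ge V_h^{57}$. Team $i\in\{1,\dots,10\}$ of a slot of height $h$ has \emph{index} $j=10h+i$. Let $J$ be a constant with $t^J\ge V_{d+1}$.

\medskip
\noindent\textbf{Open vertices.} For each vertex $v$ of his slot, the claimant has a strategy $N(v)$. He also has a \emph{claim} $(v,\kappa,p,i)$ for each label $(\kappa,p)$ and each status $i\in\{0,\dots,10\}$, except that $p=0$ when $i=0$. A claim is \emph{false} if $\kappa\ne\kappa_v$, or if $i\ge1$ and $p\ne p_v$. In a given profile:
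\begin{itemize}
\item The root is \emph{open}. Another vertex is open if its parent is working and all its earlier siblings are claimed.
\item An open vertex $v$ is \emph{working} if its claimant plays $N(v)$ or a claim at $v$ of status 0.
\item An open vertex $v$ is \emph{claimed} if its claimant plays a claim at $v$ of status 10.
\end{itemize}
At each height at most one vertex is working. So each slot has at most one open vertex, and which one it is does not depend on the slot's own players.

\medskip
\noindent\textbf{Alarms.} For a subset $U$ of a slot $S$ of height $h$, put
\[
\mathrm{base}(U)=-2|U|-\Lambda_h\one[\text{a vertex of $S\setminus U$ is open}].
\]
All players of $S$ have the following strategies, called \emph{alarms}.
\begin{itemize}
\item $N(v)$, for $v\in S$, pays $\mathrm{base}(\{v\})$.
\item The \emph{hint} $H(I,\kappa)$ is defined for each run $I$ of at least two consecutive siblings of height above $h$, and each key $\kappa$ of the first vertex $a$ of $I$. We call it a hint for $(a,\kappa)$. It pays $\mathrm{base}(U_I)+\one[a\text{ is claimed with key }\kappa]$, where $U_I$ is the set of vertices of $S$ below $I$.
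\end{itemize}
Some alarm has $U=S$ and so pays at least $-2M$. We call it \emph{safe}.

\medskip
\noindent\textbf{Teams.} Team $i$ has the \emph{request} $x=(v,\kappa)$, with \emph{tag} $(i',p)$, if $v$ is open and the claimant plays $(v,\kappa,p,i')$ with $i'\in\{i-1,i\}$. There are at most four tags.

As in the proof of Theorem A, the unknowns and the equations are divided among primal and dual \emph{agents} belonging to the two parties. Each agent has at most $m/16$ coordinates and consists of $J$ players. Besides the alarms, a player in a team of index $j$ has three kinds of strategies.
\begin{itemize}
\item He may \emph{name} a pair $x=(v,\kappa)$. This pays $-Z_j$ if the team has a request other than $x$, and $0$ otherwise.
\item He may \emph{stall} on $x=(v,\kappa)$. This pays $\mathrm{base}(\{v\})+\one[\text{the request is }x]-1/t$.
\item He may \emph{hold} a signed unit vector $e$ in his agent's coordinates. A dual player who holds also chooses a tag.
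\end{itemize}
The team is \emph{ready} if it has a request and each of its players either holds or names that request. A holder's \emph{weight} is $\alpha=1/(J-r)$, where $r$ is the number of other holders in his agent. Let $X$ be the weighted sum of the vectors of the primal holders. Let $Y$ be the weighted sum over the dual holders whose tag \emph{matches} that of the request. When the request is $x$, a primal holder and a dual holder receive, respectively,
\[
Z_j\big(-\one_{\rm ready}\,\alpha\ip Y{K^xe}-t^{r-J}\big)\quad\text{and}\quad Z_j\big(\one_{\rm ready}\one_{\rm match}\,\alpha\ip e{K^xX-\beta b^x}-t^{r-J}\big).
\]
When there is no request, only the \emph{fee} $Z_jt^{r-J}$ is charged.

\medskip
\noindent\textbf{Claims.} The claim $(v,\kappa,p,i)$ at height $h$ pays
\[
\mathrm{base}(\{v\})+V_h^{3i}\,\one[v\text{ is open}]\cdot(\text{reward}-\text{penalty}).
\]
\begin{itemize}
\item For $i=0$ the reward is $1$ if the claim is \emph{justified}, and $-1$ otherwise. It is justified if the claimants of all children of $v$ play claims of status 10 at those children, and their labels combine to give $\kappa$. At a leaf it is always justified.
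\item For $i\ge1$ the reward is $\one_{\rm ready}(X_p/\beta-1)-1$, where readiness and $X$ refer to team $i$. For $i=1$ we add $V_h^2$ for each player who plays a hint for $(v,\kappa)$.
\item The penalty comes from teams $i$ and $i+1$, insofar as they exist. In such a team, of index $j$, each player who stalls on a pair $(v,\kappa')$ with $\kappa'\ne\kappa$ contributes $\sqrt{Z_j}$.
\end{itemize}
Every reward is $O^*(V_h^2)$. Only the payoffs for holding depend on the input, and each is known to the holder's party.

\medskip
Fix a $\xi$-CE of this game. We write the equilibrium inequalities without their slack $\xi$. Including it adds $\xi t^{O(1)}$ to each estimate below. All the bounds we derive are at least $t^{-O(1)}$, so a sufficiently small $\xi=t^{-O(1)}$ is absorbed.

\subsection{Teams Solve Their Systems}

\begin{lemma}\label{l:team}
Consider a team of index $j$. The probability that one of its players names a pair while the team has a different request is $O^*(1/Z_j)$. Let $\mathcal R$ be the event that the team is ready with a given request $x$ and a given tag. Then
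\[
\E[\one_{\mathcal R}X_p/\beta]=u^x_p\Pr[\mathcal R]+O^*(\zeta_j).
\]
\end{lemma}

\begin{proof}
The first statement follows from the deviation from naming to the safe alarm.

Let $r_g$ be the number of holders in agent $g$. Put $\Phi=\sum_g\E[t^{r_g-J}]$ and $\Delta=\Phi+1/Z_j$. Consider the deviation from naming $x$ to holding $e$. Naming pays at most 0, so the expected payoff after the deviation, over the profiles where the player names $x$, is at most 0. Divide it by $Z_j$. The fee contributes $O^*(\Phi)$. Profiles with a different request contribute $O^*(1/Z_j)$. In profiles with request $x$, the deviation does not affect readiness. It also does not affect $Y$ if the player is primal, or $X$ if he is dual.

Now sum over the $J$ players of an agent $g$. In a ready profile with $r_g<J$, there are $J-r_g$ players who name $x$, and each would have weight $1/(J-r_g)$. These weights add up to 1. Profiles with $r_g=J$ have probability at most $\Phi$. We use both signs of each coordinate and, for dual agents, each tag. Writing $\mathcal R_x$ for the event that the team is ready with request $x$, we get
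\begin{equation}\label{e:enter}
\big\|\E[\one_{\mathcal R_x}(K^x)^\top Y]\big\|\lesssim\Delta,\qquad\big\|\E[\one_{\mathcal R}(K^xX-\beta b^x)]\big\|\lesssim\Delta .
\end{equation}
Since $b^x=K^xu^x$, the first bound gives $|\E[\one_{\mathcal R_x}\ip Y{b^x}]|\lesssim\Delta$.

Next add up the payoffs of all holders, divided by $Z_j$. The terms $\ip Y{K^xX}$ cancel. What remains is $-\beta\sum_x\one_{\mathcal R_x}\ip Y{b^x}$ minus the fees. An agent with $r_g\ge1$ pays fees of at least $t^{r_g-1-J}$, so the expected fees are at least $(\Phi-nt^{-J})/t$. The deviations from holding to the safe alarm show that the expected total is at least $-2Mn/Z_j$. Therefore $\Phi/t\lesssim\beta\Delta+1/Z_j$, that is, $\Phi\lesssim\Phi/t+t/Z_j$. As $t$ is large, $\Delta\lesssim t/Z_j$. Multiply the second vector in (\ref{e:enter}) by $(K^x)^{-1}/\beta$.
\end{proof}

\subsection{False Claims and Alarms Are Rare}

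We first record a property of hints. Let $H$ be the event that a given player plays a given hint for $(a,\kappa)$, where $a$ has height $h$. Then
\begin{equation}\label{e:hint}
\Pr[H]\le\Lambda_{h-1}\Pr[H,\ a\text{ working}],\qquad\Pr[H]\le\Lambda_{h-1}\Pr[H,\ a\text{ claimed}].
\end{equation}
To see this, remove the first vertex from the run $I$. The vertices of the slot below the rest of the run again form the set $U$ of some alarm. Deviating to that alarm gains at least 2 from the size of $U$, and loses at most 1 from the indicator. It also loses at most $\Lambda_{h-1}$ when a vertex below $a$ is open, and in that case $a$ is working. This gives the first inequality. Removing the last vertex of $I$ gives the second, because $a$ is claimed whenever a vertex below a later sibling is open.

\begin{lemma}\label{l:false}
Let $\mathcal O$ be the event that a vertex $v$ of height $h$ is open and its claimant plays a given false claim at $v$ of status $i$. Then
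\[
\Pr[\mathcal O]+\E[\one_{\mathcal O}\cdot\mathrm{penalty}]\lesssim\zeta_{10h+i}.
\]
A hint for $v$ with a false key is played with probability $O^*(tV_h\zeta_{10h+10})$.
\end{lemma}

\begin{proof}
The deviation to $N(v)$ gives $\E[\one_{\mathcal O}(\text{reward}-\text{penalty})]\ge0$. For $i\ge2$, Lemma \ref{l:team} and (\ref{e:value}) give $\E[\one_{\mathcal O}\cdot\text{reward}]\le-\Pr[\mathcal O]+O^*(\zeta_{10h+i})$. This proves the bound for $i\geq 2$, at all heights.

Let $H$ be the event that a player plays a given hint for $v$ with a false key. He could deviate to the same hint with the true key. So the probability that $H$ occurs and $v$ is claimed with the true key is at most the probability that $v$ is claimed with a false key. Hence $\Pr[H,\ v\text{ claimed}]\lesssim\zeta_{10h+10}$, and (\ref{e:hint}) gives the second statement.

For $i=1$ we must also account for the rewards from hints. If the claim has a false key, these add $O^*(tV_h^3\zeta_{10h+10})$, which is $O^*(\zeta_{10h+1})$. A claim with the true key and a false parity also collects rewards from true hints, so it needs a different deviation. We prove the bound for it after Lemma \ref{l:alarm}, which does not use this case.

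For $i=0$, a claim with a false key is justified only if some child of $v$ is claimed with a false label. This has probability $O^*(\zeta_{10h})$.
\end{proof}

\begin{lemma}\label{l:alarm}
Let $v$ be a vertex of height $h$.
\begin{itemize}
\item[(a)] For every claim at $v$ with the true key, the penalty that it would incur has expectation $O^*(1/t)$.
\item[(b)] Every hint is played with probability $O^*(1/t)$.
\item[(c)] For every team of the slot of $v$, the probability that it has the request $(v,\kappa_v)$ and is not ready is $O^*(1/t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a player in a team of index $j$. Requests at $v$ with a false key have probability $O^*(\zeta_{j-1})$, by Lemma \ref{l:false}. The deviation from stalling on such a pair to $N(v)$ shows that he stalls on it with probability $O^*(t\zeta_{j-1})$. Since $\sqrt{Z_j}\,t\zeta_{j-1}=t^4Z_{j-1}^{-1/4}\le1/t$, this proves (a).

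Hints with false keys satisfy (b) by Lemma \ref{l:false}. Let $H$ be the event that a player plays a given hint for $(v,\kappa_v)$. Let the claimant deviate from $N(v)$, and from all claims at $v$ of status 0, to $(v,\kappa_v,p_v,1)$. When $v$ is working, he gives up at most 1. His new reward is at least $V_h^2\one_H-O^*(t^2)$, and (a) bounds his new penalty. So $\Pr[H,\ v\text{ working}]\lesssim t^2/V_h^2$. By (\ref{e:hint}), $\Pr[H]\lesssim t^3/V_h\le1/t$.

For (c), we list what a player may do other than holding or naming $(v,\kappa_v)$. Naming another pair is covered by Lemma \ref{l:team}, hints by (b), and stalling at $v$ with a false key by the first paragraph. He plays $N(w)$ or stalls at $w$, while another vertex of the slot is open, with probability $O^*(1/\Lambda_h)$; this follows from the deviation to the safe alarm. He plays $N(v)$ under the request $(v,\kappa_v)$ with probability at most $1/t$, since he could stall on that request instead.

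It remains to consider the event $\mathcal S$ that he stalls on $(v,\kappa_v)$. This pays at most $-1$. The deviation to naming $(v,\kappa_v)$ gives
\[
\Pr[\mathcal S]\le Z_j\Pr[\mathcal S,\ \text{the team has another request}].
\]
Requests at other vertices contribute $O^*(Z_j/\Lambda_h)$. A request at $v$ with a false key comes from a false claim, which is penalized by $\sqrt{Z_j}$ on the event $\mathcal S$. By Lemma \ref{l:false}, these requests contribute $O^*(\sqrt{Z_j}\,\zeta_{j-1})$. Both terms are $O^*(1/t)$.
\end{proof}

\begin{proof}[The remaining case of Lemma \ref{l:false}]
Let the claim be $(v,\kappa_v,1-p_v,1)$. Deviate to $(v,\kappa_v,p_v,1)$. The rewards from hints, the penalty, and the readiness of team 1 are all unchanged. By Lemma \ref{l:team} and (\ref{e:value}), the expected reward rises by at least $2\Pr[\mathcal O,\ \text{ready}]-O^*(\zeta_{10h+1})$. Hence $\Pr[\mathcal O,\ \text{ready}]\lesssim\zeta_{10h+1}$. Parts (a) and (c) of Lemma \ref{l:alarm} then give
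\[
\Pr[\mathcal O]+\E[\one_{\mathcal O}\cdot\text{penalty}]\lesssim1/t .
\]
For this one claim, the bound $1/t$ is to be read in place of $\zeta_{10h+1}$ in Lemma \ref{l:false}. The sharper bound is used only for false keys and for status 10.
\end{proof}

\subsection{Reaching the Root}

\begin{lemma}\label{l:root}
With probability at least $2/3$, the claimant of the root plays the claim of status 10 with the true label.
\end{lemma}

\begin{proof}
Let $e_h$ be the maximum, over vertices $v$ of height $h$, of the probability that $v$ is open but is not claimed with its true label. Put $e_{-1}=0$. We show that $e_h\lesssim e_{h-1}+1/t$, by going through the claimant's strategies when $v$ is open.

False claims and hints contribute $O^*(1/t)$, by Lemmas \ref{l:false} and \ref{l:alarm}. The claimant's payoff is never above $O^*(V_h^{32})$. So the deviation to the safe alarm shows that strategies at other vertices contribute $O^*(V_h^{32}/\Lambda_h)$, which is $O^*(1/t)$.

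Let $\mathcal O$ be the event that $v$ is open and he plays the true claim of status $i-1$, where $1\le i\le10$. Deviate to the true claim of status $i$. Team $i$ has the same request before and after, so its readiness is unchanged. By Lemma \ref{l:team} and (\ref{e:value}), the new reward, integrated over $\mathcal O$, is at least
\[
\Pr[\mathcal O]-2\Pr[\mathcal O,\ \text{not ready}]-O^*(\zeta_{10h+i}).
\]
By Lemma \ref{l:alarm}, the new reward minus the new penalty integrates to at least $\Pr[\mathcal O]-O^*(1/t)$. This is multiplied by $V_h^{3i}$, while the term that he gives up is at most $V_h^{3i-3}\cdot O^*(V_h^2)$. Therefore $\Pr[\mathcal O]\lesssim1/t$.

Finally let $\mathcal O$ be the event that $v$ is open and he plays $N(v)$. Deviate to the true claim of status 0. It is justified unless some child of $v$ is not claimed with its true label. The first such child is open, so this has probability at most $Re_{h-1}$. Hence $\Pr[\mathcal O]\le2Re_{h-1}+O^*(1/t)$.

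Iterating gives $e_d\le L^{O(d+1)}/t\le1/3$. The root is always open.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $m$ is below a constant depending on $d$, Theorem A suffices. Otherwise let $R\ge2$ be the largest power of 2 with $(25+Rd)R^d\le m/2$. Then $R=\Theta(m^{1/(d+1)})$ and $M=\Omega(m/R)$.

The vertices of any one height have $M$ keys in total. So a player has at most $RdM$ hints, at most $m/2$ ways to hold, and at most $25M$ other strategies. This makes at most $m$ strategies. There are $Rd+1$ slots, and $n\ge m^\gamma\ge R^3$. For large $n$, every team can therefore be given $\Omega(n/R)$ agents, enough for systems of dimension $\Omega(nm/R)$. By Lemma \ref{l:sys} we may take $k=\Omega(nm/(R\log^2n))$.

Rescale the payoffs to $[0,1]$, clipping them if the conclusions of Lemma \ref{l:sys} fail, and round them. Both $1/\xi$ and the range of the payoffs are $n^{O(1)}$. By Lemma \ref{l:root}, for a suitable $c$, every $n^{-c}$-CE reveals the true label of the root, and with it the parity of $z$. A protocol that finds such an equilibrium thus solves the Tree of Keys problem with probability at least $2/3-0.01$. By Lemma \ref{l:tree} its cost is
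\[
\Omega(Mk^2)=\Omega\Big(\frac{n^2m^3}{R^3\log^4n}\Big)=\Omega\Big(\frac{n^2m^{3-\gamma}}{\log^4n}\Big).\qedhere
\]
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.8em\itemindent-1.8em\itemsep0pt}
\item Anagnostides, I., C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, and B. H. Zhang (2026), ``Fixed Sets and the Hardness of Computing Correlated Equilibria,'' arXiv:2610.28141.
\item Aumann, R. J. (1974), ``Subjectivity and Correlation in Randomized Strategies,'' \emph{Journal of Mathematical Economics} 1.
\item Babichenko, Y. and A. Rubinstein (2017), ``Communication Complexity of Approximate Nash Equilibria,'' \emph{STOC}.
\item Barak, B., M. Braverman, X. Chen, and A. Rao (2013), ``How to Compress Interactive Communication,'' \emph{SIAM Journal on Computing} 42.
\item Bennett, C. H. (1989), ``Time/Space Trade-Offs for Reversible Computation,'' \emph{SIAM Journal on Computing} 18.
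\item Blum, A. and Y. Mansour (2007), ``From External to Internal Regret,'' \emph{Journal of Machine Learning Research} 8.
\item Cai, Y., O. Candogan, C. Daskalakis, and C. Papadimitriou (2016), ``Zero-Sum Polymatrix Games: A Generalization of Minmax,'' \emph{Mathematics of Operations Research} 41.
\item Chu, J. I. and G. Schnitger (1991), ``The Communication Complexity of Several Problems in Matrix Computation,'' \emph{Journal of Complexity} 7.
\item Dagan, Y., C. Daskalakis, M. Fishelson, and N. Golowich (2024), ``From External to Swap Regret 2.0,'' \emph{STOC}.
\item Dagan, Y., G. Kur, and O. Shamir (2019), ``Space Lower Bounds for Linear Prediction in the Streaming Model,'' \emph{COLT}.
\item Ganor, A. and Karthik C. S. (2017), ``Communication Complexity of Correlated Equilibrium in Two-Player Games,'' arXiv:1704.01104.
\item G\"o\"os, M. and T. Pitassi (2018), ``Communication Lower Bounds via Critical Block Sensitivity,'' \emph{SIAM Journal on Computing} 47.
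\item G\"o\"os, M. and A. Rubinstein (2018), ``Near-Optimal Communication Lower Bounds for Approximate Nash Equilibria,'' \emph{FOCS}.
\item Gr\"unbaum, B. (1960), ``Partitions of Mass-Distributions and of Convex Bodies by Hyperplanes,'' \emph{Pacific Journal of Mathematics} 10.
\item Hart, S. and Y. Mansour (2010), ``How Long to Equilibrium? The Communication Complexity of Uncoupled Equilibrium Procedures,'' \emph{Games and Economic Behavior} 69.
\item Hart, S. and N. Nisan (2018), ``The Query Complexity of Correlated Equilibria,'' \emph{Games and Economic Behavior} 108; arXiv:1305.4874.
\item Hart, S. and D. Schmeidler (1989), ``Existence of Correlated Equilibria,'' \emph{Mathematics of Operations Research} 14.
\item Higham, N. J. (2008), \emph{Functions of Matrices}, SIAM.
\item Jiang, A. X. and K. Leyton-Brown (2015), ``Polynomial-Time Computation of Exact Correlated Equilibrium in Compact Games,'' \emph{Games and Economic Behavior} 91.
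\item Ko, Y. K. and A. Schvartzman (2017), ``Bounds for the Communication Complexity of Approximate Correlated Equilibria,'' ECCC TR17-071.
\item Meckes, E. (2019), \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge University Press.
\item Papadimitriou, C. H. and T. Roughgarden (2008), ``Computing Correlated Equilibria in Multi-Player Games,'' \emph{Journal of the ACM} 55.
\item Peng, B. and A. Rubinstein (2024), ``Fast Swap Regret Minimization and Applications to Approximate Correlated Equilibria,'' \emph{STOC}.
\item Raz, R. and A. Wigderson (1992), ``Monotone Circuits for Matching Require Linear Depth,'' \emph{Journal of the ACM} 39.
\item Vempala, S., R. Wang, and D. Woodruff (2020), ``The Communication Complexity of Optimization,'' \emph{SODA}.
\end{list}

\end{document}
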